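\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\title{Necklace trees count polynomial parametric interpolants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the polynomial curves of multidegree $(d_1,\ldots,d_n)$ which pass through $r$ generic points and meet a generic hypersurface to a prescribed order at each of them. For $r=1$, Brysiewicz showed that the answer is a number of primitive necklaces. We show that for every $r$ it is a weighted number of trees whose vertices carry necklaces. For two points the answer is a single product of two multinomial coefficients. For example, $\binom{d-1}{\lfloor d/2\rfloor}^2$ polynomial plane curves of degree $d$ have contact of order $d$ with a generic curve at each of two points, and for real data one of them is real when $d$ is a power of two. We also prove that all the curves we count are immersed, which for $r=1$ settles a question left open by Brysiewicz.
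\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal C\subset\C^2$ be a generic analytic curve with marked points $p_1,\ldots,p_r$. Geometric Hermite interpolation asks for a polynomial map
$$t\mapsto(x_1(t),x_2(t))$$
of bidegree $(d_1,d_2)$ whose image meets $\mathcal C$ to a given order $m_i$ at each $p_i$. The parameter values at which the points are reached are unknown, so the problem is nonlinear. Finitely many curves are expected when $m_1+\cdots+m_r=d_1+d_2$. Brysiewicz \cite{B} proved that for $r=1$ they are counted by the primitive necklaces with $d_1$ white and $d_2$ black beads, and he extended this to hypersurfaces in $\C^n$. We remove the restriction to one point.

The two-point cubic problem was studied by de Boor, H\"ollig and Sabin \cite{dBHS}. The existence of real solutions was conjectured by Rababah \cite{R} for one point and by H\"ollig and Koch \cite{HK} for several. Brysiewicz deduced Rababah's conjecture in squarefree degrees from his count, and Kozak \cite{K} proved existence in all degrees for convex planar data with every $m_i=1$.

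On the enumerative side, the closest work is that of McDuff and Siegel \cite{McS}. They count pseudoholomorphic spheres with local tangency constraints in closed symplectic manifolds. In real dimension four they allow several points and give a recursion in terms of blowups. For related formulas with a single constraint, see \cite{MiS}. When every $m_i=1$, our count is a case of the tropical correspondence theorems \cite{Mi,NS}. In general, the trees underlying ours are the tropical curves which compute descendant invariants \cite{MR,MaR}. Tangency counts and descendants usually differ \cite{McS}, so we prove directly that these trees count actual curves tangent to generic algebraic hypersurfaces.

We work in any dimension $n\ge2$. Fix positive integer vectors $\bd=(d_1,\ldots,d_n)$ and $\bm=(m_1,\ldots,m_r)$, and write $|\bd|=\sum d_j$. A \emph{$(\bd,\bm)$-interpolant} is a polynomial curve of multidegree $\bd$ which meets a given hypersurface to order $m_i$ at a given point $p_i$, for each $i$ (Definition \ref{def:solution}). Throughout, we assume that there are as many conditions as parameters:
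\begin{equation}\label{eq:dim}
\sum_{i=1}^r(m_i-1)+(n-1)(r-1)=|\bd|-1 .
\end{equation}
The necklace trees $T$ and the integer matrices $\Phi_T$ below are defined in Section \ref{sec:trees}.

\begin{theorem}\label{thm:main}
For generic data, the number of $(\bd,\bm)$-interpolants is
\begin{equation}\label{eq:main}
N(\bd,\bm)=\sum_T\frac{|\det\Phi_T|}{|\Aut T|}.
\end{equation}
The sum is over the $(\bd,\bm)$-necklace trees through any fixed general $P\in(\R^n)^r$; when $r=1$, only primitive necklaces are included. Every interpolant is parametrized by an immersion, that is, $\x'(t)\ne0$ for all $t\in\C$.
\end{theorem}

For $r=1$ every summand is $1$ and \eqref{eq:main} is Brysiewicz's theorem. The last assertion is new even in that case. It is left open in \cite{B} whether $\x'$ can vanish at the point of contact, as it does for the special hypersurface used there.

For two points we obtain a closed formula. We have not found it in the literature.

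\begin{theorem}\label{thm:two}
If $r=2$, then
$$N(\bd,\bm)=\max_{\bk,\bl}\ \frac{(m_1-1)!}{k_1!\cdots k_n!}\cdot\frac{(m_2-1)!}{l_1!\cdots l_n!},$$
where $\bk,\bl\in\N^n$ satisfy $|\bk|=m_1-1$ and $k_j+l_j=d_j-1$ for all $j$.
\end{theorem}

\begin{corollary}\label{cor:plane}
Let $m_1+m_2=2d$. The number of polynomial plane curves of degree $d$ meeting a generic curve to orders $m_1$ and $m_2$ at two generic points of it is
$$\binom{m_1-1}{\lfloor (m_1-1)/2\rfloor}\binom{m_2-1}{\lfloor (m_2-1)/2\rfloor}.$$
\end{corollary}

Table \ref{tab:counts} lists these numbers. For plane curves and any $r$, Theorem \ref{thm:product} extracts $N(\bd,\bm)$ from one explicit exponential.

\begin{table}[ht]
\caption{Plane interpolants of degree $d$ at one point \cite{B}, and at two points with $\bm=(m_1,2d-m_1)$.}\label{tab:counts}
\begin{tabular}{c|c|cccccc}
$d$&one point&$m_1=1$&2&3&4&5&6\\ \hline
2&1&2&1\\
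3&3&6&3&4\\
4&8&20&10&12&9\\
5&25&70&35&40&30&36\\
6&75&252&126&140&105&120&100
\end{tabular}
\end{table}

\section{Necklace trees}\label{sec:trees}

Our trees are finite and rooted, and \emph{vertex} means a node which is not a leaf. A \emph{marked tree} has distinguished vertices $v_1,\ldots,v_r$, not necessarily distinct, and a nonzero vector $w(b)\in\N^n$ at each leaf $b$. We require that $v_i$ have at least $m_i$ children, that each unmarked vertex have at least two, and that $\sum_b w(b)\le\bd$ coordinatewise. There are finitely many marked trees. For a vertex $v$, let $w(v)$ be the sum of the vectors at the leaves below $v$.

Choose a position $h(\mathrm{root})\in\R^n$ and a real number $\ell_v$ for each vertex $v$ other than the root. Place the other vertices by the rule
\begin{equation}\label{eq:place}
h(v)=h(\text{parent of }v)-\ell_v\,w(v).
\end{equation}
This defines a linear map with integer matrix,
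$$\Phi_T:(h(\mathrm{root}),\ell)\longmapsto(h(v_1),\ldots,h(v_r))\in(\R^n)^r .$$
The tree $T$ passes \emph{through} $P=(P_1,\ldots,P_r)$ if $P$ is the image of a point with all $\ell_v>0$. We call $P$ \emph{general} if the $P_i$ are distinct and $P$ is not in the image of any non-surjective $\Phi_T$. The general $P$ form a dense open set.

\begin{lemma}\label{lem:rigid}
Suppose that $\Phi_T$ is surjective. Then it is bijective, and $T$ has the following shape. The $v_i$ are distinct and $v_i$ has exactly $m_i$ children. There are $(n-1)(r-1)$ unmarked vertices, each with two children. Every leaf carries a standard basis vector, and $e_j$ occurs $d_j$ times.
\end{lemma}

\begin{proof}
Let $T$ have $V$ vertices and $L$ leaves. Surjectivity forces the $v_i$ to be distinct and gives $n+V-1\ge nr$, that is, $V-r\ge(n-1)(r-1)$. Hence
$$|\bd|-1\ge L-1=\sum_v(\#\text{children of }v-1)\ge\sum_i(m_i-1)+V-r\ge|\bd|-1$$
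by \eqref{eq:dim}. Equality holds at every step.
\end{proof}

\begin{definition}
A \emph{$(\bd,\bm)$-necklace tree} is a marked tree of the shape described in Lemma \ref{lem:rigid}, together with a cyclic order on the children of each $v_i$. A leaf carrying $e_j$ is a \emph{bead of color $j$}. Isomorphisms preserve the root, the marks, the colors and the cyclic orders. Trees are counted up to isomorphism.
\end{definition}

When $r=1$ there is one vertex and $\Phi_T$ is the identity. Then $T$ is an ordinary necklace with $d_j$ beads of color $j$, and it is \emph{primitive} if $\Aut T$ is trivial.

The next lemma explains the cyclic orders, since $m$ objects have $(m-1)!$ of them. It is the positive case of the count of differentials with one zero and prescribed residues \cite{GT}.

\begin{lemma}\label{lem:power}
Let $a_1,\ldots,a_L$ be positive integers, and consider the equations
\begin{equation}\label{eq:power}
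a_1z_1^k+\cdots+a_Lz_L^k=0\qquad(1\le k<m).
\end{equation}
The coordinates of a nonzero complex solution take at least $m$ distinct nonzero values. If $L=m$, there are exactly $(m-1)!$ solutions with $z_1=1$, and they are simple.
\end{lemma}

\begin{proof}
Collect equal coordinates and discard zero ones. The new coefficients are positive, so fewer than $m$ values would contradict the invertibility of a Vandermonde matrix. If $L=m$, every projective solution therefore has distinct nonzero coordinates. The Jacobian $(ka_lz_l^{k-1})$ with respect to $z_2,\ldots,z_m$ is then invertible, and B\'ezout's theorem gives the count.
\end{proof}

\section{Main definitions and results}

\begin{definition}\label{def:solution}
\emph{Data} consist of points $p_1,\ldots,p_r\in\C^n$ and polynomials $f_1,\ldots,f_r$ of degree at most $|\bd|$ with $f_i(p_i)=0$. A \emph{solution} is a polynomial map $\x=(x_1,\ldots,x_n)$ with $\deg x_j\le d_j$, together with \emph{nodes} $t_1,\ldots,t_r\in\C$ such that
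\begin{equation}\label{eq:system}
\x(t_i)=p_i,\qquad f_i(\x(t))\equiv0\pmod{(t-t_i)^{m_i}}.
\end{equation}
Solutions are taken up to affine changes of $t$. If $\deg x_j=d_j$ for all $j$ and $\x$ is generically one-to-one, then $\x(\C)$ is a \emph{$(\bd,\bm)$-interpolant}.
\end{definition}

Only the terms of $f_i$ of order less than $m_i$ at $p_i$ enter \eqref{eq:system}. So the definition covers contact with a single generic analytic hypersurface at $r$ of its points. For $r\ge2$ and $p_1\ne p_2$ we may set $t_1=0$ and $t_2=1$. By \eqref{eq:dim} the system is then square, and a solution is \emph{simple} if the Jacobian is invertible there.

Following \cite{B}, we single out the level sets of $x_1\cdots x_n$. Data are \emph{special} if $p_i\in(\C^*)^n$ and $f_i=\prod_j(x_j/p_{ij})-1$ for every $i$. For any solution, put
$$F(t)=x_1(t)\cdots x_n(t).$$

\begin{proposition}\label{prop:count}
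Let $r\ge2$ and let $P$ be general. For generic data, and also for generic special data, the number of solutions is the sum in \eqref{eq:main}. Every solution is simple, and its polynomial $F$ has $|\bd|$ distinct roots.
\end{proposition}

\begin{proof}
We use the valuative approach to tropical correspondence, as in \cite{T}. Let $K$ be the field of complex Hahn series with real exponents. It is complete and algebraically closed. Write $\|\cdot\|$ for its absolute value and $\cO$ for its valuation ring, with residue field $\C$. For $a\in\R$ let $\varpi_a$ be the monomial with $\|\varpi_a\|=e^a$.

Call data over $K$ \emph{adapted} if $\log\|p_{ij}\|=P_{ij}$ and
$$f_i=\varphi_i(x_1/p_{i1}-1,\ldots,x_n/p_{in}-1),$$
where $\varphi_i\in\cO[u_1,\ldots,u_n]$ has no constant term and reduces to $\prod_j(1+u_j)-1$. Adapted data are Zariski dense among all data, and adapted special data are Zariski dense among special data. The assertions of the proposition are constructible conditions defined over $\Q$. It therefore suffices to prove them for all adapted data.

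\smallskip\emph{Step 1: the tree of a solution.}
No $x_j$ is identically zero and $p_1\neq p_2$, so $F$ is nonconstant. Let $D_i\subset K$ be the closed disc centered at $t_i$ whose radius is the distance from $t_i$ to the nearest root of $F$. Form a tree $T$, ordered by inclusion, as follows. Its leaves are the distinct roots $\alpha$ of $F$, with $w(\alpha)=(\ord_\alpha x_j)_j$. Its vertices are the discs $v_i=D_i$ and, for each pair of distinct roots, the smallest closed disc containing the pair. The children of a vertex correspond to those of its residue classes which contain roots. In particular, an unmarked vertex has at least two children.

Choose $\rho\in K$ with $\|\rho\|$ equal to the radius of $D_i$, and put $\tau=(t-t_i)/\rho$. Then
\begin{equation}\label{eq:local}
\frac{x_j(t)}{x_j(t_i)}=\prod_\alpha(1-z_\alpha\tau)^{w_j(\alpha)},\qquad z_\alpha=\frac{\rho}{\alpha-t_i}\in\cO .
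\end{equation}
The residue $\bar z_\alpha$ is nonzero exactly when $\alpha\in D_i$, and it then determines the child of $D_i$ containing $\alpha$. The contact condition reduces to
\begin{equation}\label{eq:reduced}
\prod_\alpha(1-\bar z_\alpha\tau)^{|w(\alpha)|}\equiv1\pmod{\tau^{m_i}}.
\end{equation}
Taking logarithms turns this into \eqref{eq:power}. By Lemma \ref{lem:power}, $D_i$ has at least $m_i$ children, so $T$ is a marked tree.

For a vertex $D$, put $h_j(D)=\log\sup_D\|x_j\|$. Let $\ell_D>0$ be the logarithm of the ratio of the radius of its parent to its own. Factoring $x_j$ shows that \eqref{eq:place} holds, and \eqref{eq:local} shows that $h(D_i)=P_i$. Thus $T$ passes through $P$. As $P$ is general, $T$ has the shape in Lemma \ref{lem:rigid}. In particular, $F$ has $|\bd|$ distinct roots.

\smallskip\emph{Step 2: coordinates for a given tree.}
Label the roots of each $x_j$, and the beads of color $j$, by $1,\ldots,d_j$. Fix a labeled tree $T$ through $P$, without cyclic orders, and let $(h(\mathrm{root}),\ell)=\Phi_T^{-1}(P)$. We claim that exactly
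\begin{equation}\label{eq:lifts}
|\det\Phi_T|\prod_i(m_i-1)!
\end{equation}
labeled solutions have tree $T$, and that they are simple. The claim proves the proposition. Indeed, $T$ has $\prod_i(m_i-1)!$ choices of cyclic orders, a solution has $\prod_jd_j!$ labelings, and a necklace tree has $\prod_jd_j!$ labelings divided by its number of automorphisms.

Write $x_j=C_j\prod_b(t-\alpha_b)$, the product being over the beads of color $j$. Order the children of every vertex, and define centers $c$ and scales $\rho$ from the bottom up.
\begin{itemize}
\item For a bead $b$, put $c_b=\alpha_b$.
\item For $v=v_i$ with first child $u$, put $c_v=t_i$ and $\rho_v=c_u-t_i$.
\item For an unmarked $v$ with children $u,u'$, put $c_v=c_u$ and $\rho_v=c_{u'}-c_u$.
\end{itemize}
Normalize $t$ by $c_{\mathrm{root}}=0$ and $\rho_{\mathrm{root}}=1$. For a child $u$ of $v$, set
$$\zeta_u=(c_u-c_v)/\rho_v,\qquad q_u=\rho_u/\rho_v,$$
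the latter only when $u$ is a vertex. The two children of an unmarked vertex have $\zeta=0$ and $\zeta=1$, and the first child of $v_i$ has $\zeta=1$. The remaining $\zeta_u$ and the $q_u$ are coordinates on configurations of roots and nodes, which are recovered from them polynomially.

A configuration has tree $T$ and lengths $\ell$ exactly when two conditions hold: $\|q_u\|=e^{-\ell_u}$ for all $u$, and at each $v_i$ the $\zeta_u$ of the children are units with distinct residues. Moreover $\log\|C_j\|=h_j(\mathrm{root})$. So we write
$$q_u=\varpi_{-\ell_u}\tilde q_u,\qquad C_j=\varpi_{h_j(\mathrm{root})}\tilde C_j,$$
with $\tilde q_u$ and $\tilde C_j$ units.

\smallskip\emph{Step 3: solving the equations.}
Let $v$ be the lowest common ancestor of $v_i$ and a bead $b$. Let $u$ and $u'$ be the children of $v$ toward $b$ and $v_i$; if $v=v_i$, read $\zeta_{u'}=0$. Then
\begin{equation}\label{eq:diff}
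\alpha_b-t_i=\rho_v\,(\zeta_u-\zeta_{u'}+\text{terms divisible by some }q),
\end{equation}
and the second factor is a unit.

In the contact condition at $t_i$, replace $p_{ij}$ by $x_j(t_i)$ and use \eqref{eq:local} with $\rho=\rho_{v_i}$. By \eqref{eq:diff}, $z_{\alpha_b}$ reduces to $1/\zeta_u$ if $b$ lies at or below a child $u$ of $v_i$, and to $0$ otherwise. So the contact equations reduce to
$$\sum_{u\text{ child of }v_i}|w(u)|\,\zeta_u^{-k}=0\qquad(1\le k<m_i).$$
By Lemma \ref{lem:power} these have $(m_i-1)!$ solutions. All are simple and have distinct nonzero coordinates.

The scale $\rho_v$ is the product of the $q_u$ over the non-root vertices $u$ at or above $v$. By \eqref{eq:diff}, the equation $x_j(t_i)=p_{ij}$ therefore becomes
$$U_{ij}\,\tilde C_j\prod_u\tilde q_u^{\,w_j(u)}=p_{ij}/\varpi_{P_{ij}}.$$
Here $u$ runs over the non-root vertices at or above $v_i$, and $U_{ij}$ is a unit whose reduction depends only on the $\zeta$'s. The exponent matrix is $\Phi_T$, up to the signs of its columns. For each choice of the residues of the $\zeta$'s, the reduced monomial system thus has $|\det\Phi_T|$ simple solutions in the torus.

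The Jacobian of the whole reduced system is block triangular, so it is invertible at each solution. By Hensel's lemma, each reduced solution has a unique lift, and the lift is simple. This proves \eqref{eq:lifts}. Since $F$ has distinct roots, simplicity does not depend on whether we use roots or coefficients as coordinates.
\end{proof}

To pass from solutions to curves, we study the critical points of $F$.

\begin{lemma}\label{lem:monodromy}
Let $r\ge2$. For generic special data and every solution, distinct critical points of $F$ have distinct critical values. The monodromy group of $F$ is the full symmetric group on its roots.
\end{lemma}

\begin{proof}
For a tree with $\Phi_T$ invertible, the heights $\sum_jh_j(v)$ of the vertices are pairwise different linear functions of $P$. Choose a general $P$ at which they take different values, for every such tree. Consider a solution for adapted special data.

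At an unmarked vertex $v$, a multiple of $F(c_v+\rho_v\tau)$ reduces to $\tau^a(\tau-1)^b$ with $a,b>0$. The simple critical point $a/(a+b)$ lifts to a simple critical point of $F$, at which $\log\|F\|$ is the height of $v$. Also $F'$ vanishes to order at least $m_i-1$ at $t_i$, where $\log\|F\|$ is the height of $v_i$. By \eqref{eq:dim}, these account for all $|\bd|-1$ zeros of $F'$. So distinct critical points have distinct values, and at least one critical point is simple. Both properties are constructible, so they hold for generic special data over $\C$.

Suppose that $F=A\circ B$ with $\deg A,\deg B\ge2$. If $a$ is a critical point of $A$, all points of $B^{-1}(a)$ are critical for $F$ with the same value. Hence $B-a$ is a power of a linear polynomial. This can happen for only one $a$. Then $F$ has a single critical point, of multiplicity $|\bd|-1\ge3$, which is a contradiction. So $F$ is indecomposable, and its monodromy group is primitive \cite{Ritt}. The simple critical point supplies a transposition. By Jordan's theorem, a primitive group containing a transposition is the full symmetric group.
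\end{proof}

\begin{lemma}\label{lem:curves}
Let $r\ge2$. For generic data, every solution is an immersion and is generically one-to-one. Distinct solutions have distinct images.
\end{lemma}

\begin{proof}
By the polynomial form of L\"uroth's theorem, a map which is not generically one-to-one factors through a polynomial of degree at least two. It is then not an immersion. Two generically one-to-one polynomial parametrizations of a curve are both its normalization, so they differ by an affine change of $t$. It remains to show that each $\x$ is an immersion and that it determines its nodes.

Among maps with $\deg x_j=d_j$, being an immersion is an open condition. Being reparametrizations of one another is a closed condition on pairs, since only finitely many reparametrizations make $x_1$ monic with no term of degree $d_1-1$. By Proposition \ref{prop:count}, the solutions for generic special data are simple, and they deform to all the solutions for nearby generic data. So we may assume that the data are special. Let $Y$ be the variety of solutions over the generic special data. It suffices to show that neither property fails on a nonempty open subset of $Y$.

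Given a solution, let $\alpha_b(c)$ be the roots of $F-c$ for small $c$. Put $x_j^c=C_j\prod_b(t-\alpha_b(c))$, the product being over the beads of color $j$. Then $\prod_jx_j^c=F-c$, so $\x^c$ with the same nodes is a solution for the special data with points $\x^c(t_i)$. Suppose that no $\x^c$ is an immersion. A zero of $(\x^c)'$ is one of the finitely many critical points of $F$. So one of these points, say $t_0$, satisfies
$$\sum_{b\text{ of color }1}\frac1{t_0-\alpha_b(c)}=0$$
identically in $c$. By Lemma \ref{lem:monodromy}, we can continue this identity along a loop which exchanges a root $\alpha$ of $x_1$ with a root $\alpha'$ of $x_2$ and fixes the others. Subtraction gives $\alpha=\alpha'$, a contradiction.

If $m_i\ge2$, then $t_i$ is the only critical point of $F$ with value $\prod_jp_{ij}$. If $m_i=1$, we can move $t_i$ alone and remain in $Y$. Since $\x$ is injective off a finite set, we then have $\x^{-1}(p_i)=\{t_i\}$ generically. In both cases $\x$ determines $t_i$.
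\end{proof}

For one point, the special data do have solutions with $\x'(t_1)=0$, so a different argument is needed. Its last step is a standard observation on the normal sheaf of a general member of a family of curves, going back to \cite{AC}.

\begin{proposition}\label{prop:one}
Let $r=1$. For generic data, every interpolant is parametrized by an immersion.
\end{proposition}

\begin{proof}
Take $p_1=0$ and $t_1=0$, and write $f=f_1$ and $m=m_1=|\bd|$. Let $V$ be the $m$-dimensional space of maps with $\deg x_j\le d_j$ and $\x(0)=0$. The coefficients of $t,\ldots,t^m$ in $f(\x(t))$ define a weighted homogeneous map $V\to\C^m$. For $f=\prod_j(1+x_j)-1$, only $0$ maps to $0$. The solutions of
\begin{equation}\label{eq:normal}
f(\x(t))\equiv t^m\pmod{t^{m+1}}
\end{equation}
are then obtained by distributing the roots of $1+t^m$ among the $1+x_j$. They are simple and have $\deg x_j=d_j$ (compare \cite[Section 3]{B}). These properties persist for generic $f$. So every interpolant has a parametrization satisfying \eqref{eq:normal}, and the linear map
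$$L:V\to t\,\C[t]/(t^{m+1}),\qquad L\xi=\nabla f(\x)\cdot\xi,$$
is bijective. If $\x'(t_0)=0$ with $t_0\ne0$, then $t^2\x'/(t-t_0)$ lies in $\ker L$. Hence $\x'$ can vanish only at $0$.

Suppose that the proposition fails. Then on some open set of $f$ there is an analytic family $\x=\x(f)$ of generically one-to-one solutions of \eqref{eq:normal}, all vanishing at $0$ to the same order $o\ge2$. We may assume that $\ord x_1=o$ throughout. For a polynomial $g$ vanishing at the origin, let $\xi_g$ be the derivative of $\x(f)$ in the direction $g$. Terms of $g$ of degree greater than $m$ play no role. We have
$$L\xi_g=-g(\x),\qquad \ord\xi_g\ge o .$$

\smallskip\emph{Step 1: the branch lies on a smooth curve to order $m$.}
For $0\le k<o$, the vector $t^{1-k}\x'$ lies in $V$ and has order $o-k$. Its image under $L$ has order $m-k$. If $g(\x)$ had order $m-k$ with $0<k<o$, then $\xi_g$ would be a combination of these vectors and would have order $o-k<o$. So no $g(\x)$ has order strictly between $m-o$ and $m$.

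Taking for $g$ the powers of $x_1$ shows that $o$ divides $m$. Multiplying any $g$ by powers of $x_1$ then shows that if $\ord g(\x)<m$, this order is divisible by $o$. By successive subtraction,
\begin{equation}\label{eq:graph}
x_j\equiv g_j(x_1)\pmod{t^m}
\end{equation}
for unique polynomials $g_j$ of degree less than $m/o$. They depend analytically on $f$.

\smallskip\emph{Step 2: two independent deformations have no normal component.}
Let $Z$ be the span of the $\xi_g$ and the constant maps. The choices $g=x_1^a$ with $1\le a\le m/o$ show that $\dim Z\ge m/o+n$.

The vector $\x'/t^{o-1}$ vanishes nowhere on $\C$ and has multidegree exactly $(d_j-o)_j$. It defines a subbundle $\cO_{\mathbb P^1}(o)\subset\bigoplus_j\cO_{\mathbb P^1}(d_j)$. The quotient is globally generated, so it is $\bigoplus_{k=1}^{n-1}\cO_{\mathbb P^1}(a_k)$ with $a_k\ge0$ and $\sum_k a_k=m-o$. Each $\xi\in Z$ induces a section $\nu(\xi)$ of the quotient. Near $t=0$ it is represented by
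$$\nu(\xi)=\bigl(\xi_j-(x_j'/x_1')\,\xi_1\bigr)_{j=2}^n .$$

Differentiating \eqref{eq:graph} with respect to $t$ and to $f$ shows that $\nu(\xi)$ is congruent modulo $t^{m-o}$ to a vector of polynomials in $x_1$. A nonzero section has order at most $m-o$ at $0$. So every nonzero $\nu(\xi)$ has order divisible by $o$. The coefficients of $t^{ao}$ in sections of order at least $ao$ span a space of dimension $\#\{k:a_k\ge ao\}$. Therefore
$$\dim\nu(Z)\le\sum_{k=1}^{n-1}\bigl(\lfloor a_k/o\rfloor+1\bigr)\le m/o+n-2,$$
and $\dim\ker(\nu|_Z)\ge2$.

\smallskip\emph{Step 3: at a general point there is at most one.}
After shrinking, the translates $\x(f)+v$ with $v\in\C^n$ form a manifold $\Sigma$ of parametrized curves, with tangent spaces $Z$. Fix a large generic finite set of numbers $\lambda$. For $\mathbf y\in\Sigma$, locally, choose roots $t_\lambda$ of $y_1(t)=\lambda$ analytically and put $\Psi(\mathbf y)=(\mathbf y(t_\lambda))_\lambda$. The formula for $\nu$ gives $\ker(\nu|_Z)\subseteq\ker d\Psi$. At a general point of $\Sigma$, the space $\ker d\Psi$ is tangent to the fiber of $\Psi$.

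Members of a fiber have so many points in common that their images coincide. As they are generically one-to-one, they differ by affine changes of $t$. These changes fix $0$, the only zero of the derivative. So the fibers have dimension at most one, contradicting Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r\ge2$, Proposition \ref{prop:count} counts the solutions and shows that $\deg x_j=d_j$. Lemma \ref{lem:curves} identifies the solutions with the interpolants and shows that they are immersions. For $r=1$, the count is \cite[Theorem 1.1]{B}, which states that the interpolants of a generic hypersurface are as numerous as the primitive necklaces with $d_j$ beads of color $j$. The last assertion is then Proposition \ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $B(\bk)$ be the product in the statement, and take $t_1=0$ and $t_2=1$. Denote the Taylor coefficients of $x_j$ at $0$ and at $1$ by $a_{j,s}$ and $b_{j,s}$. By Hermite interpolation, $x_j$ is freely determined by $p_{1j}$, $p_{2j}$ and the unknowns
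$$a_{j,1},\ldots,a_{j,k_j},\qquad b_{j,1},\ldots,b_{j,l_j}.$$
Every other Taylor coefficient of $x_j$ is a fixed linear combination of these $d_j+1$ numbers.

\smallskip\emph{Lower bound.}
Fix any admissible $\bk$. Take special data with $p_{1j}=\eta^{k_j}$ and $p_{2j}=\eta^{l_j}$. Substitute $a_{j,s}=\eta^{k_j-s}A_{j,s}$ and $b_{j,s}=\eta^{l_j-s}A'_{j,s}$ for the unknowns. All Taylor coefficients are then polynomials in $\eta,A,A'$, and
$$\frac{x_j(\eta\tau)}{p_{1j}}\equiv1+\sum_{s=1}^{k_j}A_{j,s}\tau^s\pmod\eta .$$
At $\eta=0$, the contact condition at $t_1$ becomes
$$\prod_j\Bigl(1+\sum_{s=1}^{k_j}A_{j,s}\tau^s\Bigr)\equiv1\pmod{\tau^{m_1}}.$$
The product has degree less than $m_1$, so $A=0$ is the only solution. When $A_{j,s}$ is given weight $s$, the equations are weighted homogeneous of degrees $1,\ldots,m_1-1$. The multiplicity of this solution is therefore $(m_1-1)!/\prod_jk_j!$. The same reasoning applies at $t_2$.

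Thus the system at $\eta=0$ has an isolated solution of multiplicity $B(\bk)$. For small $\eta\ne0$, and then for nearby generic data, there are at least $B(\bk)$ isolated solutions counted with multiplicity. For generic data they are simple, by Proposition \ref{prop:count}. Hence $N(\bd,\bm)\ge B(\bk)$.

\smallskip\emph{Upper bound.}
Now let $\bk$ maximize $B$. When it is admissible, moving a unit from $k_j$ to $k_{j'}$ with $j'\neq j$ multiplies $B$ by $k_jl_{j'}/((k_{j'}+1)(l_j+1))$. It follows that
$$\frac{k_j}{l_j+1}\le\frac{k_{j'}+1}{l_{j'}}\qquad\text{for all }j,j',$$
where the right side is infinite if $l_{j'}=0$. Choose positive integers $\lambda_1,\lambda_2$ such that $\lambda_2/\lambda_1$ lies weakly between the largest left side and the smallest right side. Then
\begin{equation}\label{eq:weights}
k_j\lambda_1\le(l_j+1)\lambda_2,\qquad l_j\lambda_2\le(k_j+1)\lambda_1\qquad\text{for all }j.
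\end{equation}

Give the unknowns $a_{j,s}$ and $b_{j,s}$ the weights $s\lambda_1$ and $s\lambda_2$. By \eqref{eq:weights}, every Taylor coefficient $a_{j,s}$, including those with $s>k_j$, has weighted degree at most $s\lambda_1$. Likewise every $b_{j,s}$ has weighted degree at most $s\lambda_2$. So the coefficient of $(t-t_i)^s$ in $f_i(\x(t))$ has weighted degree at most $s\lambda_i$.

The weighted B\'ezout inequality bounds the number of isolated solutions by the product of the degrees divided by the product of the weights. (Replace each unknown of weight $\omega$ by a generic constant plus an $\omega$-th power, and apply the ordinary inequality.) Hence
$$N(\bd,\bm)\le\frac{\lambda_1^{m_1-1}(m_1-1)!\;\lambda_2^{m_2-1}(m_2-1)!}{\prod_j\lambda_1^{k_j}k_j!\;\prod_j\lambda_2^{l_j}l_j!}=B(\bk).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plane}]
For $\bd=(d,d)$, the constraints in Theorem \ref{thm:two} give $l_1-l_2=k_2-k_1$. So both binomial coefficients are central when $|k_1-k_2|\le1$, and they attain their maxima together.
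\end{proof}

\section{Real solutions}

For $r\ge2$, the normalization $t_1=0$, $t_2=1$ leaves no symmetry in \eqref{eq:system}. This makes the parity argument of \cite{B} immediate.

\begin{lemma}\label{lem:odd}
Let $r\ge2$ and suppose that $N(\bd,\bm)$ is odd. Then generic real data have an interpolant with real coefficients and real nodes.
\end{lemma}

\begin{proof}
Complex conjugation is an involution on the $N(\bd,\bm)$ normalized solutions, so it fixes one.
\end{proof}

\begin{theorem}
Let $m_1+m_2=2d$, where $m_1$ and $m_2$ are powers of two. Generic real data in the plane have a real polynomial interpolant of degree $d$ with contact orders $m_1$ and $m_2$. In particular, this holds for $\bm=(d,d)$ when $d$ is a power of two.
\end{theorem}

\begin{proof}
If $m$ is a power of two, then $\binom{m-1}{k}$ is odd for all $0\le k<m$. Apply Corollary \ref{cor:plane} and Lemma \ref{lem:odd}.
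\end{proof}

Two natural problems are not settled here. We do not prove Rababah's one-point conjecture in any new degree. We also do not count curves with higher-order contact to a subvariety of codimension greater than one.

\section{Computations}

In the plane, the sum \eqref{eq:main} can be evaluated without listing trees. We use the scattering method of Gross, Pandharipande and Siebert \cite{GPS}. Let $\varepsilon_1,\ldots,\varepsilon_r$ be commuting variables with $\varepsilon_i^2=0$. For nonzero $w\in\N^2$ write $z^w=z_1^{w_1}z_2^{w_2}$, and define
$$[z^w,z^{w'}]=\det(w,w')\,z^{w+w'}.$$
The combinations of the $z^w$ with coefficients in the ideal $(\varepsilon_1,\ldots,\varepsilon_r)$ form a nilpotent Lie algebra. By induction on the degree in $\varepsilon$, there is a unique factorization in its group,
\begin{equation}\label{eq:factor}
\exp\Bigl(\sum_{i=1}^r\varepsilon_i\frac{(z_1+z_2)^{m_i}}{m_i}\Bigr)=\prod_{\mu}\exp(L_\mu),
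\end{equation}
in which $L_\mu$ involves only the $z^w$ of slope $w_2/w_1=\mu\in[0,\infty]$, and the slopes decrease from left to right.

\begin{theorem}\label{thm:product}
For $n=2$ and $r\ge2$, the number $N(\bd,\bm)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_r\,z^{\bd}$ in $L_{d_2/d_1}$.
\end{theorem}

\begin{proof}
Choose $P_i$ generic and very close to $(i,-i)$, and let $T$ pass through $P$. By \eqref{eq:place}, no marked vertex lies below another. Every vertex $v$ has a marked vertex at or below it, since otherwise $\ell_v$ would give a kernel vector of $\Phi_T$. So the children of the $v_i$ are beads. As $\sum_im_i=|\bd|$, these are all the beads.

Thus $T$ consists of $r$ necklaces joined by a binary tree, and $\Aut T$ is the product of their automorphism groups. Summing $1/|\Aut|$ over the necklaces at $v_i$ with color vector $w$ gives $\binom{m_i}{w_1}/m_i$. Next, take an unmarked vertex whose children $u,u'$ are both marked. The difference $h(u)-h(u')=\ell_{u'}w(u')-\ell_uw(u)$ involves only two lengths. Splitting off this block and inducting shows that $|\det\Phi_T|$ is the product of the numbers $|\det(w(u),w(u'))|$ over the pairs of children of unmarked vertices.

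Draw a ray from $P_i$ in each direction $w$ with $|w|=m_i$, and label it $\varepsilon_i\binom{m_i}{w_1}z^w/m_i$. Suppose that rays labeled $az^w$ and $a'z^{w'}$ cross, with $aa'\ne0$. From the crossing, draw a new ray in direction $w+w'$, labeled $|\det(w,w')|\,aa'z^{w+w'}$. The process terminates because $\varepsilon_i^2=0$. By the previous paragraph, $N(\bd,\bm)$ is the coefficient of $\varepsilon_1\cdots\varepsilon_rz^{\bd}$ in the sum of all labels.

Sweep a line of slope $-1$ upward. At each position, multiply the exponentials of the labels of the rays it meets, from left to right. Just above the $P_i$, the product is the left side of \eqref{eq:factor}, because the powers of $z_1+z_2$ commute.

Since $P$ is generic, no three concurrent rays involve pairwise disjoint sets of the $\varepsilon_i$. Indeed, translating the $P_i$ belonging to one of the sets moves that ray and not the other two. So at a crossing, the label of a new ray commutes with all the labels present. If a ray labeled $X$ on the left crosses a ray labeled $Y$ on the right, the new label is $[X,Y]$, and
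$$e^Xe^Y=e^Ye^{[X,Y]}e^X.$$
Hence the product never changes. After the last crossing the rays are ordered by decreasing slope, so $L_\mu$ is the sum of the labels of slope $\mu$.
\end{proof}

\begin{example}[Quartics with two contacts of order four]
Let $\bd=(4,4)$ and $\bm=(4,4)$, with $P$ as in the proof above. The color vectors $(3,1)$ at $P_1$ and $(1,3)$ at $P_2$ give one tree, with determinant $8$ and no nontrivial automorphism. The vectors $(4,0)$ and $(0,4)$ give one tree, with determinant $16$ and $16$ automorphisms. No other choice contributes. So $N=8+1=9=\binom31^2$, in agreement with Corollary \ref{cor:plane}.
\end{example}

\begin{example}[Cubics with three prescribed tangents]
Let $\bd=(3,3)$ and $\bm=(2,2,2)$. The only tree through $P$ has color vectors $(2,0)$, $(1,1)$ and $(0,2)$ at $P_1$, $P_2$ and $P_3$. Its determinant is $2\cdot6$ and it has four automorphisms. Hence three polynomial cubics pass through three generic points with given tangent lines. By Lemma \ref{lem:odd}, one of them is real when the data are real.
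\end{example}

\end{document}
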